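# Anomaly-Free Gauged R-Symmetry with the Minimal Number of Singlets

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how many singlets must be added to the MSSM in order to gauge an R-symmetry without a Green-Schwarz term and break susy in flat space. The minimum is two. If no squark, slepton or Higgs scalar may have negative R-charge, the minimum is three. We prove both bounds and attain them with rational charges. Both models give masses to all three families and have a Giudice-Masiero mu-term. They leave proton hexality unbroken, so the proton is stable. For each we construct an exact, locally stable tree-level Minkowski vacuum with adjustable gravitino mass.

## 1. Introduction

The first anomaly-free extensions of the MSSM by a gauged $U(1)_R$ are due to Chamseddine and Dreiner [1,2]. They add only singlets and let the charges depend on the family. They retain a solution only if no squark, slepton or Higgs scalar has negative R-charge. We call such a solution *positive*.

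Their positive solutions were found by a scan. Counting the field $N$ which generates the mu-term, those with four singlets give fast proton decay, and those they keep have five. Ref. [1] also mentions four-singlet solutions without $N$. The masses of the first two families are left open, and no vacuum is exhibited in [1]. Later models add coloured matter [3,4] or use the Green-Schwarz mechanism [5–8]. We know of no improvement on the singlet count of [1,2], and of no lower bound from the anomalies.

We keep exactly the charged matter of the MSSM, add $n$ singlets, and use no Green-Schwarz term. We show the following.

**(A)** Every positive anomaly-free solution has $n\ge3$. This holds for arbitrary real charges and any superpotential.

**(B)** Positive or not, a model with minimal Kähler potential needs $n\geq2$ to break susy with zero vacuum energy.

**(C)** Both bounds are attained, by a positive Model I with $n=3$ and by a Model II with $n=2$. In both models:

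- The top, bottom and tau Yukawa couplings are renormalizable. All other Yukawa couplings, the mu-term and neutrino masses can be generated.
- For every $0<m_{3/2}\le g_RM_P$, a polynomial superpotential gives a Minkowski minimum in which all physical scalars are massive.
- The unbroken remnant of $U(1)_R$ is proton hexality [9].

**(D)** If $n=3$, the usual couplings are generated and R-parity is a remnant of $U(1)_R$, then one singlet must be a right-handed neutrino.

## 2. Local Susy

We use reduced Planck units. The superpotential $W$ has R-charge 2. A scalar $\phi_i$ of charge $r_i$ has a fermionic partner of charge $r_i-1$. The gauginos and the gravitino have charge 1. For the minimal Kähler potential $K=\sum_i|\phi_i|^2$, and with $G=K+\ln|W|^2$, the potential is [3,10]

$$
V=V_F+\tfrac12g_R^2D^2,\qquad V_F=e^G\Big(\sum_i|G_i|^2-3\Big),\qquad D=2+\sum_ir_i|\phi_i|^2 . \tag{1}
$$

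The Standard Model D-terms are omitted, since they are quartic in the charged fields. The gravitino mass is $m_{3/2}=e^{G/2}$. Because $W$ has charge 2,

$$
\sum_ir_i\phi_iG_i=D . \tag{2}
$$

By a vacuum we mean one in which the Standard Model gauge group is still unbroken.

## 3. Cancellation of the Anomalies

### 3.1 The Equations

The charged superfields are $Q_i,\bar U_i,\bar D_i,L_i,\bar E_i$ with $i=1,2,3$, and the doublets $H,\bar H$ of hypercharge $-\frac12,+\frac12$. As in [1], their *fermions* have R-charges $q_i,u_i,d_i,l_i,e_i,h,\bar h$. The singlets $z_m$ have scalar charges $r_m$ and fermion charges $s_m=r_m-1$. A letter without index denotes a sum, so $q=\sum q_i$ and $s=\sum s_m$.

The $SU(3)^2R$, $SU(2)^2R$, $Y^2R$ and gravitational anomalies vanish if [2,3]

$$
\begin{aligned}
&2q+u+d+6=0,\qquad 3q+l+h+\bar h+4=0,\\
&q+8u+2d+3l+6e+3(h+\bar h)=0,\\
&6q+3u+3d+2l+e+2(h+\bar h)-8+s=0 .
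\end{aligned}\tag{3}
$$

The $YR^2$ and $R^3$ anomalies vanish if

$$
\sum_i(q_i^2-2u_i^2+d_i^2-l_i^2+e_i^2)-h^2+\bar h^2=0, \tag{4}
$$

$$
\sum_i(6q_i^3+3u_i^3+3d_i^3+2l_i^3+e_i^3)+2h^3+2\bar h^3+16+\sum_ms_m^3=0 . \tag{5}
$$

The constants $-8$ and $16$ come from the 13 gauginos and the gravitino. Eliminating $d$ and $l+h+\bar h$ turns (3) into the equivalent system

$$
d=-6-2q-u,\quad l+h+\bar h=-4-3q,\quad e=4+2q-u,\quad s=30+4q+u . \tag{6}
$$

### 3.2 A Lower Bound for Positive Solutions

In a positive solution each of the 49 Weyl fermions in the charged superfields has R-charge at least $-1$. In particular $q,u\ge-3$. Eqs. (6) and (5) then give

$$
s\ge15,\qquad \sum_ms_m^3\le49-16=33 . \tag{7}
$$

The first inequality excludes $n=0$. For $n=1$ or $2$ we have $\sum s_m^3\ge s^3/4>843$, which contradicts the second. This proves (A).

The case $n=3$ is strongly constrained. By (7),

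$$
(s-s_1)(s-s_2)(s-s_3)=\tfrac13\Big(s^3-\sum_m s_m^3\Big)\ge0.33\,s^3>\tfrac8{27}s^3 . \tag{8}
$$

The three factors add up to $2s$. If all were positive, their product would be at most $\frac8{27}s^3$. Hence exactly two are negative, and we may write

$$
s_1=-s-\alpha-\beta,\qquad s_2=s+\beta,\qquad s_3=s+\alpha,\qquad \alpha,\beta>0 .
$$

The product in (8) is $\alpha\beta(2s+\alpha+\beta)$. It exceeds $\frac8{27}s^3$ only if $\alpha+\beta>\frac23s$. Therefore

$$
r_1<-24,\qquad r_2,r_3>16 . \tag{9}
$$

The field $N$ of [1,2] has scalar charge 2, so it cannot be one of these three singlets. This explains why those scans found no positive solution with $N$ and fewer than three further singlets.

### 3.3 Solutions with Three and Two Singlets

We drop the left-right symmetric ansatz of [1,2]. We keep the third-family Yukawa couplings and take the Higgs scalars to be neutral:

$$
u_3=d_3=-q_3,\qquad e_3=-l_3,\qquad h=\bar h=-1 .
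$$

The table lists all charges multiplied by $p$, with $p=12$ in Model I and $p=3$ in Model II.

| | I, fermions | I, scalars | II, fermions | II, scalars |
|---|---|---|---|---|
| $Q_i$ | $\frac19(-101,-65,-11)$ | $\frac19(7,43,97)$ | $\frac19(100,-206,-80)$ | $\frac19(127,-179,-53)$ |
| $\bar U_i$ | $\frac19(-97,-61,11)$ | $\frac19(11,47,119)$ | $\frac19(26,-136,80)$ | $\frac19(53,-109,107)$ |
| $\bar D_i$ | $\frac19(-79,-79,11)$ | $\frac19(29,29,119)$ | $\frac19(152,8,80)$ | $\frac19(179,35,107)$ |
| $L_i$ | $(29,3,3)$ | $(41,15,15)$ | $(18,12,26)$ | $(21,15,29)$ |
| $\bar E_i$ | $(29,-1,-3)$ | $(41,11,9)$ | $(2,-2,-26)$ | $(5,1,-23)$ |
| $H,\bar H$ | $-12$ | $0$ | $-3$ | $0$ |
| $z_m$ | $(-750,278,737)$ | $(-738,290,749)$ | $(-45,49)$ | $(-42,52)$ |

Model I is positive. We now check the anomalies. In the units of the table the constants in (6) are multiplied by $p$, and the constant in (5) by $p^3$.

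The sums $(q,u,d,l,e,s)$ are

$$
\text{I}:\ \big(-\tfrac{59}3,-\tfrac{49}3,-\tfrac{49}3,35,25,265\big),\qquad
\text{II}:\ \big(-\tfrac{62}3,-\tfrac{10}3,\tfrac{80}3,56,-26,4\big).
$$

Both satisfy (6).

The third-family quarks drop out of (4) and (5), and the higgsinos drop out of (4). The remaining quarks and the leptons contribute to (4) as

$$
\text{I}:\ \frac{14426-2\cdot13130+12482}{81}-8=0,\qquad
\text{II}:\ \frac{52436-2\cdot19172+23168}{81}-460=0 .
$$

The contributions to (5) are as follows.

| | quarks | leptons | higgsinos, gauginos, gravitino | singlets | total |
|---|---|---|---|---|---|
| I | $-14206752/729=-19488$ | $73247$ | $20736$ | $-74495$ | $0$ |
| II | $-43407576/729=-59544$ | $32696$ | $324$ | $26524$ | $0$ |

Both models are therefore free of anomalies.

## 4. Breaking Susy and the R-symmetry

### 4.1 One Singlet Is Not Enough

If $W=0$ and $V=0$, all F- and D-terms vanish. Broken susy in flat space thus requires $W\ne0$, and hence some singlet vev.

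Suppose that only one singlet $z$ has a vev. On the $z$-axis $W\propto z^j$ with $j\ge1$ and $jr=2$. Then

$$
V\ge V_F\ge m_{3/2}^2\Big(\frac{(j+|z|^2)^2}{|z|^2}-3\Big)\ge(4j-3)\,m_{3/2}^2>0 .
$$

So at least two singlets have vevs, which proves (B).

For $n=1$ a non-minimal $K$ does not help at weak-scale $m_{3/2}$, unless $g_R$ is minute. Positivity of the Kähler metric gives $D=2+rz\partial_zK\ge2$, so $V=0$ needs $3m_{3/2}^2\ge2g_R^2$. That the hidden sector needs two multiplets was already observed in [3], under the assumption $D=0$.

### 4.2 An Exact Vacuum with Two Hidden Singlets

Let $z_1,z_2$ have rational charges $-\rho_1,\rho_2$ with $\rho_1,\rho_2\ge14$. Let $\Gamma=\rho_1\mathbb Z+\rho_2\mathbb Z$, and assume $2\in\Gamma$. Let $I$ be the lowest non-constant neutral monomial in $z_1,z_2$. Every charge in $\Gamma$ is carried by some monomial, since negative exponents can be removed with powers of $I$. Let $W_0$ be a monomial of charge 2. In our models

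$$
\begin{aligned}
\text{I}:&\quad (\rho_1,\rho_2)=(\tfrac{123}2,\tfrac{145}6),& I&=z_1^{145}z_2^{369},& W_0&=z_1^{132}z_2^{336},\\
\text{II}:&\quad (\rho_1,\rho_2)=(14,\tfrac{52}3),& I&=z_1^{26}z_2^{21},& W_0&=z_1^{11}z_2^{9}.
\end{aligned}
$$

By (9), the bound $\rho_1,\rho_2\ge14$ is automatic for positive three-singlet solutions.

*For every $0<m\le g_R$ there are real $c_0,\dots,c_3$ such that*

$$
W_h=W_0\,(c_0+c_1I+c_2I^2+c_3I^3) \tag{10}
$$

*has a minimum with $V=0$, broken susy and $m_{3/2}=m$. The three physical real scalars have squared masses of at least $m^2/3$.*

We treat the derivatives of $W_h$ at the vacuum as free data, as in [11,12]. The formulae for $\nabla V$ and the mass matrix below are special cases of those in [12]. Let $\varphi(I)$ be the logarithm of the bracket in (10). A cubic polynomial can realize any real values of $\varphi,\varphi',\varphi'',\varphi'''$ at $I=1$. We fix these four numbers in turn.

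**(i) The position.** We look for the vacuum on the real curve $z_a=e^{r_a\sigma}$, $a=1,2$, along which $I=1$. Define

$$
k=(-\rho_1z_1,\ \rho_2z_2),\qquad S=|k|^2,\qquad v=(\rho_2z_2,\ \rho_1z_1)/\sqrt S,\qquad \hat r=\mathrm{diag}(-\rho_1,\rho_2).
$$

The unit vector $v$ is orthogonal to $k$, and $\nabla I$ is a non-zero multiple of $v$. Along the curve $dD/d\sigma=2S>0$, and $D$ takes every real value. We may therefore label the points of the curve by

$$
\delta=g_R^2D/m^2 .
$$

Suppose $0\le D\le2$. Then $\rho_1z_1^2=\rho_2z_2^2+2-D$, and one of $z_1,z_2$ is at least 1. Hence

$$
\rho_1z_1^2\ge\rho_2z_2^2\ge P_0\equiv\min(\rho_2,\rho_1-2)\ge12,\qquad S\ge S_0\equiv(\rho_1+\rho_2)P_0\ge336 .
$$

Put $\delta_0=7\rho_1\rho_2/S_0^2$. Then

$$
\delta_0\le\frac7{4P_0^2}<\frac1{80},\qquad \rho_1\delta_0\le\frac12 . \tag{11}
$$

For the second bound, note that $\rho_1\delta_0\le7/\rho_2$ if $P_0=\rho_2$, and $\rho_1\delta_0\le 7\rho_1/[4(\rho_1-2)^2]$ otherwise. From now on $0\le\delta\le\delta_0$. Since $m\le g_R$, this implies $0\le D\le\delta_0$.

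**(ii) The vacuum energy.** Choose $\varphi(1)$ so that $e^G=m^2$. The real vector $F_a=G_a$ obeys $k\cdot F=D$ by (2). Its component along $v$ is set freely by $\varphi'(1)$. We take

$$
F=\frac DS\,k+f\,v,\qquad f=\sqrt{3-\tfrac12\delta D-D^2/S}>0 .
$$

Then $|F|^2=3-\frac12\delta D$. This gives $V_F=-\frac12m^2\delta D$ and $V=0$. Susy is broken because $F\neq0$.

**(iii) Stationarity.** With $A_{ab}=\partial_a\partial_bG$, the holomorphic gradient of (1) is

$$
\nabla V=V_FF+m^2(AF+F)+g_R^2Dk . \tag{12}
$$

Differentiating (2) gives $Ak=k-\hat rF$. Hence $k\cdot\nabla V=m^2E(\delta)$, where

$$
E(\delta)=\delta\,(S-\tfrac12D^2)+2D-F^T\hat rF .
$$

This function is continuous and does not involve $\varphi''$. A direct computation gives $v^T\hat rv=\rho_1\rho_2(2-D)/S$. Therefore $E(0)=-6\rho_1\rho_2/S<0$.

At the other end of the interval we use $f^2\le3$ and $\max(\rho_1,\rho_2)\le S/12$. They give

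$$
F^T\hat rF\le\frac{6\rho_1\rho_2}S+\frac{2\sqrt3}{12}D\sqrt S+\frac{D^2}{12}
\le\delta_0\Big(\frac67S+0.29\sqrt S+1\Big).
$$

It follows that $E(\delta_0)\ge\delta_0\,(S/7-0.29\sqrt S-2)$, which is positive for $S\ge336$. So $E$ vanishes at some $\delta$ with $0<\delta<\delta_0$. We place the vacuum there.

A change of $\varphi''(1)$ shifts $A$ by an arbitrary multiple of $vv^T$. Since $v\cdot F=f\ne0$, we can use it to set $v\cdot\nabla V=0$. Then $\nabla V=0$.

**(iv) Stability.** The matrices $\mathcal H_{ab}=\partial_a\bar\partial_bV$ and $\mathcal B_{ab}=\partial_a\partial_bV$ are real and symmetric. For a displacement $x+iy$ of the fields, the quadratic part of $V$ is

$$
x^T(\mathcal H+\mathcal B)\,x+y^T(\mathcal H-\mathcal B)\,y .
$$

At the stationary point $\nabla V_F=-g_R^2Dk$. Differentiating (1) twice then gives

$$
\mathcal H=V_F(1-FF^T)-g_R^2D\,(Fk^T+kF^T)+m^2(1+A^2)+g_R^2(kk^T+D\hat r).
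$$

Completing the square in $k$, this becomes

$$
\mathcal H=m^2\Big[1-\tfrac12\delta D+\delta\,\hat r+A^2-\tfrac12\delta D\,FF^T\Big]+g_R^2\,(k-DF)(k-DF)^T .
$$

With $|F|^2\le3$ and (11) we obtain

$$
\mathcal H\ \ge\ m^2(1-\rho_1\delta-2\delta D)\ >\ \tfrac13m^2 .
$$

The direction $y=k$ is the gauge orbit, so $(\mathcal H-\mathcal B)k=0$. Thus $\mathcal H-\mathcal B$ is a multiple of $vv^T$.

The last free number, $\varphi'''(1)$, leaves $\mathcal H$ unchanged. It enters $\mathcal B$ only through the term $m^2\sum_cG_{abc}F_c$, and shifts it by an arbitrary multiple of $vv^T$. We choose it so that $\mathcal H-\mathcal B=\frac13m^2vv^T$. Then

$$
\mathcal H+\mathcal B=2\mathcal H-\tfrac13m^2vv^T>\tfrac13m^2 .
$$

The only flat direction is the Goldstone mode absorbed by the R-photon. This completes the proof.

### 4.3 Low-Energy Effects

No term in $W$ or $K$ is linear in a single observable field or in $z_3$. For the observable fields this follows from gauge invariance, and for $z_3$ from Section 5. These fields therefore vanish at the stationary point and do not mix with $z_1,z_2$.

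Expanding (1), a squark or slepton of charge $r$ receives the mass

$$
m_r^2=m^2\big[1+\delta\,(r-\tfrac12D)\big]. \tag{13}
$$

The D-term is small and positive, whereas it was set to zero in [1,3]. In Model I we have $\delta<\delta_0<1/400$ and $0<r\le41/12$. The squared sfermion masses are therefore equal to $m^2$ to within 1%, although the charges depend on the family. In Model II we have $\delta<1/80$ and $|r|\le29/3$, so they are equal to $m^2$ to within 13%. No sfermion is tachyonic.

Gaugino masses follow from gauge kinetic functions linear in $I$, because $F\cdot\nabla I\ne0$. These functions are R-invariant, so they play no role in the anomalies.

## 5. Applications to R-parity and Proton Decay

**The unbroken symmetry.** We return to the units of the table. There $W$ has the even charge $2p$. Since $\gcd(738,290)=\gcd(42,52)=2$, the group $\Gamma$ consists of the even integers in both models. The scalar charges modulo 2 are

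$$
Q_i\equiv\tfrac t9,\qquad \bar U_i\equiv\bar D_i\equiv-\tfrac t9,\qquad L_i\equiv\bar E_i\equiv z_3\equiv1,\qquad H\equiv\bar H\equiv0,
$$

with $t=7$ in Model I and $t=1$ in Model II.

Assign lepton number $-1$ to $z_3$. A colour-singlet operator with baryon number $B$ and lepton number $L$ then has charge $\frac t3B+L$ modulo 2. It can be completed by powers of $z_1,z_2$, in $W$ or in $K$, if and only if this number is even. Since $B$ is an integer and $t\equiv1\pmod 6$, the condition is

$$
B+3L\equiv0\pmod 6 . \tag{14}
$$

This is the selection rule of proton hexality [9], the product of matter parity and baryon triality [13]. It was obtained earlier from an anomalous non-R $U(1)$ in [14]. Here it is the remnant of an anomaly-free R-symmetry, and the Higgs vevs preserve it.

Thus R-parity is exact, and baryon number changes only in multiples of three. Proton decay and neutron oscillations are forbidden to all orders.

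**Fermion masses.** Every quark and lepton Yukawa operator satisfies (14), and so does $L_i\bar HL_j\bar H$. A monomial of charge $y$, in the normalization of Section 2, has the value $e^{y\sigma}$ in our vacuum, whatever its degree. The condition $D\approx0$ gives $\sigma\approx0.005$ in Model I and $\sigma\approx-0.0055$ in Model II. The monomials in the quark and charged-lepton Yukawa couplings are then all within 10% of unity. Any Yukawa matrices can therefore be obtained without large coefficients.

**The mu-term.** The product $H\bar H$ is neutral. A bare mu-term is forbidden, while the Giudice-Masiero term [15]

$$
\Delta K=\eta\,(H\bar H+\text{h.c.})
$$

is allowed. It gives $\mu=\eta\,m$. Expanding (1), the Higgs scalars have the squared masses

$$
m^2(1\pm\eta)\big(1\pm\eta-\tfrac12\delta D\big),
$$

which are positive for $|\eta|\le0.99$. As usual, electroweak breaking is left to radiative corrections.

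**The third singlet.** In Model I, (14) allows $L_i\bar Hz_3$ and $z_3^2$, so $z_3$ is a right-handed neutrino. Write its mass term as $\frac12\chi\,z_3^2\,W_h$, with $\chi$ a real multiple of a monomial in $z_1,z_2$. Its two real scalars have the squared masses

$$
m^2\big[(1\pm\chi)^2-\tfrac12\delta D(1\pm\chi)+\delta\,r_3\pm F\cdot\nabla\chi\big].
$$

They are positive for $\chi=0$. They are also positive for all sufficiently large Majorana masses $\chi m$, since the $\chi^2$ term then dominates. This completes the proof of (C).

The role of $z_3$ is forced by the anomalies. Consider any model with $n=3$, in the normalization of Section 2. By Section 4.1 at least two singlets, say $z_1,z_2$, have vevs. Let $\Gamma$ now be the group generated by the charges of all singlets with vevs. It contains 2, because $W\neq0$.

Assume that all quark and charged-lepton Yukawa entries, the mu-term and $L_i\bar HL_j\bar H$ are generated. Modulo $\Gamma$, the scalars $Q_i,L_i,\bar H$ then have family-independent charges $x_Q,x_L,x_H$. The scalars $H$ and $\bar U_i$ have charges $-x_H$ and $-x_Q-x_H$, and $2(x_L+x_H)\equiv0$. In terms of scalar charges, the second and fourth equations of (6) read

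$$
\sum_i\big(3r_{Q_i}+r_{L_i}\big)+r_H+r_{\bar H}=10,\qquad r_1+r_2+r_3=18+\sum_i\big(4r_{Q_i}+r_{\bar U_i}\big).
$$

The first gives $9x_Q+3x_L\equiv0$. The second then gives

$$
r_3\equiv9x_Q-3x_H\equiv-3(x_L+x_H)\equiv-(x_L+x_H).
$$

So the unbroken symmetry always allows $L_i\bar Hz_3$ and $z_3^2$. If it forbids $L_i\bar H$, then $r_3\notin\Gamma$ and $z_3$ has no vev. It is then a right-handed neutrino, which proves (D).

**Limitations.** The vacuum of Section 4.2 is a local minimum of the tree-level potential. We do not claim that it is the global minimum, and we have not computed its lifetime.

The coefficients in (10) are tuned. The smallness of $m_{3/2}$ and the fermion mass hierarchies are inputs. The symmetry also allows $H\bar HW_0$ in the superpotential, and its coefficient must be as small as $W_h$.

Finally, monomials of high degree generically give large trilinear soft terms. These can be adjusted to any value by a factor linear in $I$ in each Yukawa coupling, at the price of further tuning. None of these points affects the bounds (A) and (B) or the selection rule (14).
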